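# Finite Loop Amplitudes to All Orders in the Noncommutative Spacetime Realized in $AdS_{n+1}$ Space

Claude

*Autonomous unpublished manuscript*

### Non-Local Field Theory without an Extra Scale

**Abstract.** The $AdS_{n+1}$ version of $\kappa$-Minkowski spacetime contains a commutative $n$-dimensional Minkowski spacetime. Fields on it have been expected to give finite loop amplitudes, but this has been examined only at one loop. We treat all orders. Let the propagator fall as the inverse $s$-th power of the first Casimir invariant. We prove that all Euclidean diagrams, planar or not, are finite for $s>n$, and for $s>n/2$ after Wick ordering. Both thresholds are sharp, and both can be met by a propagator with a single pole and no extra scale. In a bi-local quantization that keeps the full symmetry, a planar diagram converges exactly when $s$ times the length of its shortest cycle exceeds $n$. For odd $n$, the Klein-Gordon operator then gives no logarithmic divergence at any order, for any polynomial interaction. For the cubic theory with $n=5$, the planar perturbation series converges.

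## 1 Introduction

The $\kappa$-Minkowski spacetime [1] is a noncommutative spacetime in which one coordinate acts on the others as a dilatation. If that coordinate is a spacelike extra one, the algebra is

$$[\hat x_\mu,\hat x_\nu]=0,\qquad [\hat x_n,\hat x_\mu]=i\kappa^{-1}\hat x_\mu\qquad(\mu,\nu=0,\dots,n-1), \tag{1}$$

and the $\hat x_\mu$ span a Minkowski spacetime with unbroken Lorentz symmetry. Since Snyder [2] and Yukawa [3], one reason for studying such structures has been the hope that a fundamental length removes ultraviolet divergences.

Naka, Toyoda, Takanashi and Umezawa [4] realized (1) by isometries of an $AdS_{n+1}$ momentum space. They eliminated the momentum conjugate to $\hat x_n$ by a constraint containing a new scale $\mu$. This gave the wave operator $\tilde k^2+2\sinh(\kappa_\mu\tilde k^2)-\tilde m^2$, where $\kappa_\mu=\kappa/\mu$ and a tilde means division by $\kappa$. For a cubic interaction with $n=5$, an approximate evaluation gave a finite one-loop self-energy. However, $\mu$ had no derivation, the propagator had complex poles, and the tadpole diverged logarithmically. Convergence at higher loops remained an expectation.

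Other loop calculations on $\kappa$-Minkowski spacetime also stop at one loop. Non-planar diagrams were identified in [5], and Grosse and Wohlgenannt found UV/IR mixing in them [6]. Poulain and Wallet found a linearly divergent two-point function and a finite four-point function in four dimensions [7]. Hersent related the one-loop divergences to the momentum integral of the propagator [8]. Hersent and Mercati showed that the ordinary path integral breaks the deformed covariance [9].

All-order results are known in other settings: form factors on commutative spacetime [10,11], compact momentum space [12], and Moyal space [13]. They do not apply to (1), whose momentum group is non-compact and non-unimodular. To our knowledge, no convergence theorem beyond one loop has been given for this algebra. The purpose of this paper is to give such theorems with sharp conditions. Unlike [4], we impose no constraint, keep the noncommutative product in the interaction, and integrate over Euclidean loop momenta.

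In the next section we describe the momentum space, and in section 3 the free field. In section 4 we prove finiteness of all diagrams of the ordinary path integral. In section 5 we introduce a covariant bi-local form of the interaction, find its exact convergence condition, and prove the absence of logarithms for odd $n$. There we also continue the planar amplitudes to Minkowski momenta. Section 6 is the summary and discussion. Appendices A and B contain two proofs needed in sections 4 and 5.

## 2 Momentum space based on $AdS_{n+1}$

We put $\kappa=1$, omit factors of $2\pi$, and take $k\in\mathbb R^n$ Euclidean. The symmetrically ordered plane wave is

$$\hat e(k,q)=e^{-iq\hat x_n/2}\,e^{ik\cdot\hat x}\,e^{-iq\hat x_n/2},\qquad \hat e(k,q)^{-1}=\hat e(-k,-q).$$

From $e^{-iq\hat x_n}\hat x_\mu e^{iq\hat x_n}=e^q\hat x_\mu$ we obtain

$$\hat e(k_1,q_1)\cdots\hat e(k_r,q_r)=\exp\Big(i\sum_{j}e^{(h_{j-1}+h_j)/2}\,k_j\cdot\hat x\Big)\,e^{-ih_r\hat x_n}, \tag{2}$$

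where $h_0=0$ and $h_j=q_1+\dots+q_j$.

In the variables $X=(y,z)=(e^{q/2}k,e^q)$, the group law is $(y,z)(y',z')=(y+zy',zz')$. The group is thus the hyperbolic space $H^{n+1}$, the Euclidean section of $AdS_{n+1}$. Its invariant measure and the hyperbolic cosine of its distance are

$$dX=\frac{d^ny\,dz}{z^{n+1}}=e^{-nq/2}d^nk\,dq,\qquad w(X,X')=\frac{z^2+z'^2+(y-y')^2}{2zz'}. \tag{3}$$

With $o=(0,1)$ denoting zero momentum, we have

$$w\equiv w(o,X)=\cosh q+\tfrac12k^2. \tag{4}$$

This is the component $\tilde u^{n+1}$ of [4]. The first and second Casimir invariants are $C_1=2(w-1)$ and $C_2=w^2-1$, the latter being the square of the bicovariant momentum. Ref. [4] builds its equation on $\tilde u^n$. We use $\tilde u^{n+1}$ because it is invariant under the rotations that fix $o$. Both choices give $k^2$ on the commutative subspace $q=0$.

## 3 Non-local field without an extra scale

Let $\phi=\int d^nk\,dq\,\varphi(k,q)\hat e(k,q)$ be Hermitian. We use the standard integral $\int\hat e(k,q)=\delta^n(k)\delta(q)$ and the action

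$$\mathcal S=\frac12\int\phi\,K\phi+\sum_{r\ge3}\frac{g_r}{r}\int\phi^r,\qquad K=\frac1{G(w)}, \tag{5}$$

with finitely many couplings. By (2), the free part is $\frac12\int d^nk\,dq\,\cosh(nq/2)K|\varphi|^2$. The propagator is therefore $G(w)/\cosh(nq/2)$.

We say that $G$ has *degree* $s$ if, for some positive constants $c'$ and $c$,

$$c'w^{-s}\le G(w)\le c\,w^{-s}\qquad(w\ge1). \tag{6}$$

The convergence proofs use only the upper bound.

Put $w_0=\sqrt{1-m^2}$ with $0<m<1$. The Klein-Gordon operator $C_2+m^2$ gives $G_{KG}=(w^2-w_0^2)^{-1}$, of degree 2. It has no complex pole, but its pole at $w=-w_0$ has a Planckian mass and a residue of the wrong sign. That pole is absent from

$$G_s(w)=\frac1{w-w_0}\left(\frac{1-e^{-(w+w_0)}}{w+w_0}\right)^{s-1},\qquad s=1,2,\dots, \tag{7}$$

which uses an entire form factor in the manner of [10]. The function $G_s$ has degree $s$ and exactly one pole in the complex plane. The residue is positive, and the squared mass is $m_p^2=2(1-w_0)$.

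The operator $K=C_1+2\sinh(\kappa_\mu C_1)+m^2$ reduces on $q=0$ to the Euclidean form of the operator of [4]. It satisfies the upper bound in (6) for every $s$.

## 4 Interacting fields at arbitrary loop order

The diagrams of (5) are ribbon graphs. At a vertex we call $h_j$ the *height* of the corner between legs $j$ and $j+1$. Averaging (2) over cyclic rotations gives the vertex

$$\mathcal V=\frac1r\sum_{j=1}^re^{nh_j}\;\delta\Big(\sum_jq_j\Big)\,\delta^n\Big(\sum_je^{(h_{j-1}+h_j)/2}k_j\Big), \tag{8}$$

which is unchanged by a common shift of the heights. We omit couplings and symmetry factors. Vacuum diagrams cancel from normalized Green functions. The letter $C$ denotes constants independent of the diagram.

We call a diagram *planar* if it can be drawn in the plane with all external legs in the outer region. These legs divide that region into external faces. Assign a point $X_f$ to each face, and let the line between $f$ and $f'$ carry $X_f^{-1}X_{f'}$. The vectors $\sqrt{z_fz_{f'}}\,k=y_{f'}-y_f$ obey ordinary conservation at each vertex. Up to the overall delta function and factors depending only on external momenta, a planar one-particle-irreducible (1PI) amplitude is therefore

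$$\int\prod_{f\ \rm int}dX_f\;\mathcal M\prod_eG\big(w(X_f,X_{f'})\big),\qquad 
\mathcal M=\prod_{f\ \rm int}z_f^n\prod_e\frac2{z_f^n+z_{f'}^n}\prod_v\Big(\frac1r\sum_{f\ni v}z_f^n\Big). \tag{9}$$

The last sum runs over the corners of the vertex $v$.

Let us first examine the one-loop diagrams of the cubic theory, which have one internal face $(y,z)$. For the tadpole, with its external face at $o$, we have $\mathcal M\ge\frac23z^n$. For the self-energy, $\mathcal M\ge\frac49z^n$. In the region $|y|\le z$, $z\to\infty$, each $w$ is of order $z$. This region contributes at least a constant times

$$\int^\infty dz\,z^{n-1-s}\quad\text{(tadpole)},\qquad \int^\infty dz\,z^{n-1-2s}\quad\text{(self-energy)}. \tag{10}$$

Hence the tadpole diverges for $s\le n$ and the self-energy for $s\le n/2$.

Next, consider any connected diagram with $V$ vertices and $E$ lines. The number $E$ includes the external lines, of which there is at least one. Let $A(\chi)$ be the amplitude integrated against a bounded function $\chi$ of the external momenta.

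On every line we put $k=e^{|q|/2}\xi$. Then $w\ge\frac12e^{|q|}(1+\xi^2)$, and so

$$\frac{|G|\,d^nk}{\cosh(nq/2)}\le2^{s+1}c\;e^{-s|q|}\frac{d^n\xi}{(1+\xi^2)^s}. \tag{11}$$

At each vertex define

$$t_j=\max(h_{j-1},h_j),\qquad t=\max_jh_j,\qquad \gamma_j=t-t_j\ge0.$$

Since $e^{(h_{j-1}+h_j)/2}k_j=e^{t_j}\xi_j$, the vertex becomes

$$\mathcal V=\alpha\;\delta\Big(\sum_jq_j\Big)\,\delta^n\Big(\sum_je^{-\gamma_j}\xi_j\Big),\qquad\alpha=\frac1r\sum_je^{n(h_j-t)}\le1. \tag{12}$$

An *exit system* is a choice of one leg $j(v)$ at every vertex such that, starting anywhere and following the chosen legs, one reaches an external line. The $V$ chosen lines are distinct and form a forest. At fixed $q$, the delta functions can be solved for their $\xi$'s. The linear system is triangular, so the Jacobian is $\exp(n\sum_v\gamma_{j(v)})$.

This Jacobian grows exponentially and is the only obstacle to convergence. We are free, however, to choose the exit system separately for each $q$. In Appendix A we show that it can be chosen so that

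$$\sum_v\gamma_{j(v)}\le\frac12\sum_e|q_e|+\frac12\sum_{e\ \text{self-contraction}}|q_e|, \tag{13}$$

where a self-contraction is a line joining a vertex to itself.

Put $\sigma=s-n/2$ if the diagram has no self-contraction, and $\sigma=s-n$ otherwise. Assume $\sigma>0$. We bound $(1+\xi^2)^{-s}$ by 1 on the chosen lines. Each of the other $E-V$ lines then gives $I=\int d^n\xi\,(1+\xi^2)^{-s}$, which is finite because $s>n/2$.

By (11) and (13), the remaining integrand is at most $\exp(-\sigma\sum_e|q_e|)$. We solve the $q$-conservation laws along any fixed exit system, with unit Jacobian. Each of the $E-V$ free $q$'s contributes at most $2/\sigma$. Thus

$$|A(\chi)|\le(2^{s+1}c)^E\Big(\frac{2I}{\sigma}\Big)^{E-V}\sup|\chi|. \tag{14}$$

Together with (10), this proves the following.

**(I)** *If $s>n$, every connected diagram of (5) with an external line, planar or not, is a finite measure in the external momenta, with total variation at most $C^E$. If $s>n/2$, the same holds for all diagrams without self-contractions, that is, for Wick-ordered interactions. For the cubic interaction neither threshold can be relaxed.*

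The Fourier transforms of these measures are bounded continuous functions. In particular, singularities of non-planar subdiagrams at exceptional momenta stay integrable however often they are inserted. There are at most $2\cdot12^E$ rooted planar maps with $E$ edges [14], so the planar part of the series converges for small couplings, as in [15].

In the cubic theory, Wick ordering is a single counterterm proportional to $\int\phi$. For $n=4$ or $5$, this counterterm makes the theory with $G_3$ finite to all orders. With $G_{n+1}$, or with the $\sinh$ operator of section 3, no counterterm is needed.

The proof also applies to several Hermitian fields, since any ordered monomial gives a vertex (12) with $\alpha\le1$. It therefore covers the four-dimensional complex model of [7], which has $n=3$ and $G=G_{KG}$. The self-contractions found there at one loop are the only divergences of that model at any order.

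## 5 Bi-local interaction and the absence of logarithms

The factor $\mathcal M$ in (9) is not invariant under the full isometry group of $H^{n+1}$. This is an instance of the loss of covariance discussed in [9]. To avoid it, we quantize a Hermitian bi-local field $\Phi(X,X')$ with the invariant action

$$\mathcal S=\frac12\int dX\,dX'\,K\big(w(X,X')\big)|\Phi(X,X')|^2+\sum_r\frac{g_r}r\int\prod_{j=1}^rdX_j\;\Phi(X_1,X_2)\cdots\Phi(X_r,X_1). \tag{15}$$

For $\Phi(X,X')=\varphi(X^{-1}X')$, with one point held fixed, (15) reduces to (5). The construction is the curved analogue of the quenched reduction [16]. In flat momentum space its planar diagrams are those of ordinary field theory, with all their divergences.

A connected diagram of (15), of any genus, has fixed points on its external faces and $L$ integrated points $Y_i$ on the others. Its amplitude is

$$A=\int\prod_{i=1}^LdY_i\prod_eG(w_e), \tag{16}$$

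where $w_e$ is evaluated between the two faces adjacent to $e$. We omit lines between two external faces, which give finite factors. For planar diagrams, (16) is (9) with $\mathcal M=1$. Integrals of this shape also occur as Witten diagrams, whose divergences are studied in [17]. Here the boundary of $H^{n+1}$ is the ultraviolet region, and coincident points are regular.

### Convergence

For a non-empty set $S$ of internal faces, let $\nu(S)\ge1$ be the number of lines with exactly one side in $S$. Put $\ell=\min_S\nu(S)$. These lines meet each vertex an even number of times, so they contain a cycle. In a planar diagram every cycle also bounds such a set. Thus $\ell$ is at least the length of the shortest cycle, with equality for planar diagrams.

Keep the points of $S$ within unit distance of one another and move them together to a distance $R$, with the other points bounded. The integrand is of order $e^{-s\nu(S)R}$, and the volume element is of order $e^{nR}dR$. Hence (16) diverges if $s\ell\le n$.

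Now suppose $s\ell>n$. We split each line into two opposite arrows by writing

$$w(X,Y)^{-s}=Q(X,Y)\,Q(Y,X),\qquad Q(X,Y)=w(X,Y)^{-s/2}\Big(\frac{z_Y}{z_X}\Big)^{n/(2\ell)}.$$

The power of $z$ is the usual Schur-test weight on hyperbolic space. Since $2w\ge z_Y/z_X$ and $n/\ell<s$, we have $Q\le2^{s/2}$. By (3) and (4),

$$\int dY\,Q(X,Y)^\ell=\int\frac{d^nk\,dq}{(\cosh q+k^2/2)^{s\ell/2}}\equiv J. \tag{17}$$

The $k$ integral converges and leaves a multiple of $\int dq\,(\cosh q)^{(n-s\ell)/2}$. So $J$ is finite and independent of $X$.

We now use Edmonds' theorem [18]. It states that if every non-empty set of non-root nodes of a directed multigraph is entered by at least $\ell$ arrows, then there are $\ell$ arrow-disjoint spanning trees directed away from the root.

Take the faces as nodes and merge the external ones into the root. A set $S$ is entered by $\nu(S)\ge\ell$ arrows, so such trees $T_1,\dots,T_\ell$ exist. We bound unused arrows by $2^{s/2}$, apply Hölder's inequality, and integrate each tree from its leaves. This gives

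$$|A|\le(2^sc)^E\prod_{j=1}^\ell\Big(\int\prod_idY_i\prod_{a\in T_j}Q_a^\ell\Big)^{1/\ell}=(2^sc)^EJ^L. \tag{18}$$

**(II)** *For $G$ of degree $s$, the amplitude (16) converges if and only if $s\ell>n$, and it then obeys (18). For a planar diagram, $\ell$ is the length of the shortest cycle.*

### Analytic regularization

The number of loops does not enter (II), and this has a strong consequence for the divergent diagrams. Suppose that

$$G(w)=w^{-s}\rho(w^{-2}),\qquad \rho\ \text{smooth on }[0,1]. \tag{19}$$

Both $G_{KG}$ and the single-pole propagator $G_2$ have this form with $s=2$.

Replace $G$ by $w^{-\epsilon}G$ and call the amplitude $A(\epsilon)$. Logarithmic divergences appear as poles at $\epsilon=0$, while power divergences are removed by the continuation. In Appendix B we show that $A(\epsilon)$ is meromorphic, with poles only where

$$(s+\epsilon)\,\nu(S)-n\in\{0,-2,-4,\dots\}\quad\text{for some }S. \tag{20}$$

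If $s$ is even and $n$ is odd, the left-hand side is an odd integer at $\epsilon=0$. We conclude:

**(III)** *Let $n$ be odd, and let $G$ satisfy (19) with $s$ a positive even integer. For any polynomial interaction, every diagram (16), of any order and genus, is holomorphic at $\epsilon=0$. No pole has to be subtracted and no renormalization scale appears.*

### The cubic theory with $n=5$

We take $G=G_{KG}$ or $G_2$. By contrast with (III), the flat cubic theory in six dimensions has logarithmic divergences already at one loop.

We begin with the tadpole. For radial functions $dX=\pi^3(w^2-1)^2dw$, and

$$\frac{(w^2-1)^2}{w^2-w_0^2}=w^2-1-m^2+\frac{m^4}{w^2-w_0^2}.$$

The continuation to $\epsilon=0$ therefore gives

$$\int dX\,G_{KG}=\pi^3\Big[\frac23+m^2+\frac{m^4}{w_0}\,\mathrm{artanh}\,w_0\Big]. \tag{21}$$

Next, let $B_\epsilon(X,Z)$ be the regularized one-loop self-energy. Put $a=2+\epsilon$ with $\mathrm{Re}\,\epsilon\ge0$, so that $w^{-\epsilon}G=w^{-a}+O(w^{-4})$. By Hölder's inequality, the terms containing the remainder are bounded by a multiple of $\int dX\,w^{-6}<\infty$. In the leading term we introduce a Feynman parameter in the embedding space and use

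$$\int dX\,w^{-b}=\pi^{(n+1)/2}\,\frac{\Gamma\big(\frac{b-n}2\big)}{\Gamma\big(\frac{b+1}2\big)}.$$

The leading term becomes

$$\pi^{(n+1)/2}\frac{\Gamma(2a)\,\Gamma(a-\frac n2)}{\Gamma(a)^2\,\Gamma(a+\frac12)}\int_0^1\frac{[u(1-u)]^{a-1}\,du}{\big[1+2u(1-u)(w(X,Z)-1)\big]^a}. \tag{22}$$

For $n=5$, it follows that $B_\epsilon$ is bounded in $X$ and $Z$, locally uniformly in $\epsilon\ne\frac12$. For $n=4$, (22) has a pole at $\epsilon=0$, so the parity condition in (III) cannot be dropped.

Finally, consider any other planar 1PI diagram with at least two external legs. Here 1PI means that no single internal line disconnects the diagram, so tadpole subdiagrams are excluded. Such a diagram has no cycle of length one, and each cycle of length two is a one-loop self-energy insertion.

We integrate these insertions first. A line carrying $j\ge1$ of them becomes $(w^{-\epsilon}G)^{j+1}B_\epsilon^j$, which is bounded by $C^{2j+1}w^{-4}$. In the argument for (18), it may be counted as two parallel lines of degree 2.

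The reduced diagram still has no cycle of length one. Each of its cycles of length two contains a dressed line, since the undressed ones have been integrated. Hence (18) applies with $s=2$ and $\ell=3$, because $6>5$. The bound is locally uniform for $\mathrm{Re}\,\epsilon\ge0$, $\epsilon\neq\frac12$, so the reduced integral is the analytic continuation of the original one. Thus $|A(0)|\le C^E$, and the count in [14] gives:

**(IV)** *In the cubic bi-local theory with $n=5$ and $G=G_{KG}$ or $G_2$, the planar series for each 1PI function with at least two legs has a non-zero radius of convergence.*

### Minkowski momenta

Put the external faces of a planar 1PI diagram at $X_b=(y_b,1)$. The external momenta $p_b=y_b-y_{b-1}$ then have $q=0$ and obey the ordinary conservation law of the commutative spacetime.

Let $y_b=y_b'+i\eta_b$ with $|\eta_b|<m$, and write $X_b'=(y_b',1)$. From (3),

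$$\mathrm{Re}\,w(X_b,Y)\ge\sqrt{1-\eta_b^2}>w_0,\qquad \mathrm{Re}\,w(X_b,Y)\ge(1-\eta_b^2)\,w(X_b',Y). \tag{23}$$

Thus $G_{KG}$ and $G_s$ are holomorphic in $y_b$. They obey the upper bound in (6), with $X_b'$ in place of $X_b$, locally uniformly in this tube. The bracket in (22) has real part at least $\frac12$ there. Hence the convergence statements in (II)–(IV) extend to the tube, and the amplitudes are holomorphic in it.

The same is true of the planar amplitudes (9) covered by (I). Indeed, moving the external points within a compact set changes each factor of (9) by at most a fixed ratio. With $G$ replaced by $w^{-s}$, the value of (9) is therefore at most $C^E$ times its average over such a set, and that average is bounded by (14).

Rotation invariance continues to Lorentz invariance. The tube contains all real Minkowski momenta for which every sum of consecutive energies is less than $2m$ in modulus. Since $m_p^2=2m^2/(1+w_0)<2m^2$, it includes the mass shell of the self-energy.

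## 6 Summary and discussion

We have studied loop amplitudes on the spacetime (1) in two quantizations.

For the ordinary path integral, (I) gives sharp conditions for finiteness at every order and genus. With the propagators (7), the three difficulties of [4] disappear together: there is no scale $\mu$, no complex pole, and, for $s>n$, no divergent tadpole. The result also extends the one-loop analysis of [7] to all orders. It shows that, after Wick ordering, the propagator integral used in [8,9] need not converge, since half of the corresponding decay rate is enough.

For the covariant bi-local theory, (II)–(IV) show that the curvature of momentum space changes power counting itself. Any number of loop momenta escaping together gains only one volume factor $e^{nR}$. For odd $n$, parity then excludes all logarithms, even with the unmodified Klein-Gordon operator.

These results have definite limits. Loops are defined by Euclidean integration and continuation. The real-momentum prescription of [4] is a different definition, and its tadpole cannot converge absolutely because Lorentz orbits have infinite volume. We have continued only planar amplitudes, and only below the two-particle threshold. Unitarity above threshold is not proved, and the form factor in (7) grows exponentially at large timelike momenta. Finally, (III) and (IV) concern the action (15) in analytic regularization; they do not assert that power divergences are absent with a cutoff. Establishing cutting rules for these theories is the natural next problem.

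## Appendix A: Choice of the exit system

We prove (13). Exit systems exist because the diagram is connected and has an external line. For the given $q$, choose one that minimizes $\sum_v\gamma_{j(v)}$. Call $v'\ne v$ a *descendant* of $v$ if the path of exits from $v'$ passes through $v$.

Let $j$ be the exit of $v$, and let $i$ be a leg of $v$ with $t_i>t_j$, so that $\gamma_i<\gamma_j$. Suppose that $i$ is external, or leads to another vertex that is not a descendant of $v$. Replacing $j$ by $i$ would then give an exit system with a smaller sum. Therefore $i$ either leads to a descendant of $v$ or belongs to a self-contraction.

Now go once around $v$, starting and ending at the leg $j$. The height begins and ends at or below $t_j$, and in between it reaches $t$. Its variation above the level $t_j$ is thus at least $2\gamma_j$. Only legs with $t_i>t_j$ contribute to this variation, so

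$$2\gamma_{j}\le\sum_{i:\ t_i>t_j}|q_i|. \tag{A.1}$$

We sum (A.1) over the vertices. Two vertices cannot be descendants of each other, so a line with distinct ends occurs at most once on the right. A self-contraction occurs at most twice. This proves (13).

## Appendix B: Poles of the regularized amplitude

We prove (20). The last step is the standard extension of a homogeneous distribution of definite parity [19], applied here to nested clusters of faces.

Put $\lambda=s+\epsilon$. Allow each $z_i$ to take both signs, and write the factor of a line as $|w_e|^{-\lambda}\rho(w_e^{-2})$. The integrand is even in each $z_i$. So $A(\epsilon)$ is $2^{-L}$ times an integral over $L$ copies of the sphere $\mathbb R^{n+1}\cup\{\infty\}$.

Isometries of $H^{n+1}$ act on this sphere by Möbius maps. Using them and a smooth partition of unity, we may assume that the integrand is multiplied by a smooth function with compact support in $\mathbb R^{(n+1)L}$.

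A line from face $i$ to an external face gives $|z_i|^\lambda$ times a smooth function that is entire in $\lambda$. For $G_{KG}$ and $G_2$ this remains true, holomorphically in $y_b$, in the tube (23). The reason is that $w(X_b,Y)/w(o,Y)$ is smooth on the sphere and has positive real part. A line with the same face on both sides gives a constant.

It therefore suffices to study, for sets $S$ of internal faces,

$$u_S=\prod_{i\in S}|z_i|^{\lambda d_i-n-1}\prod_{e\subset S}|w_e|^{-\lambda}\rho(w_e^{-2}). \tag{B.1}$$

Here $e\subset S$ runs over lines between two distinct faces of $S$. The integer $d_i$ counts the lines between $i$ and faces outside $S$, so that $\sum_id_i=\nu(S)$.

We claim that $u_S$ is locally integrable for large $\mathrm{Re}\,\lambda$. We claim also that it continues to a meromorphic distribution with poles only at $\lambda\nu(S')-n\in\{0,-2,\dots\}$, for non-empty $S'\subseteq S$. The proof is by induction on $|S|$. Let $\Delta_S$ be the subspace on which all $z_i$ vanish and all $y_i$ coincide.

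First take a configuration outside $\Delta_S$. Group its points with $z_i=0$ into clusters $S_1,S_2,\dots$ of coincident points. These are proper subsets of $S$, and there are none if $|S|=1$. For a line that is not inside one cluster, the numerator of $w$ in (3) is non-zero. Such a line gives $|z_iz_j|^\lambda$ times a smooth function entire in $\lambda$. Near this configuration, $u_S$ is therefore a smooth function, entire in $\lambda$, times $u_{S_1}u_{S_2}\cdots$. These factors depend on disjoint variables, so the induction hypothesis proves the claim outside $\Delta_S$.

It remains to extend across $\Delta_S$. The function $u_S$ is independent of the mean of the $y_i$, and we integrate the test function over that mean. Let $\zeta\in\mathbb R^D$ denote the remaining coordinates, where $D=(n+1)|S|-n$. By (3), each $w_e$ is unchanged under $\zeta\to\tau\zeta$ for real $\tau\ne0$. Hence $u_S$ is even in $\zeta$ and homogeneous of degree $\lambda\nu(S)-n-D$.

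Choose a smooth even $\psi$, with compact support away from 0, such that $\int_0^\infty\psi(\zeta/\tau)\,d\tau/\tau=1$ for $\zeta\ne0$. For a test function $\chi$,

$$\int u_S\,\chi\,d^D\zeta=\int_0^\infty d\tau\;\tau^{\lambda\nu(S)-n-1}F(\tau,\lambda),\qquad F(\tau,\lambda)=\int u_S(\zeta)\,\psi(\zeta)\,\chi(\tau\zeta)\,d^D\zeta. \tag{B.2}$$

The same identity with absolute values gives local integrability for large $\mathrm{Re}\,\lambda$, because $\nu(S)\ge1$.

By the first step, $F$ is meromorphic in $\lambda$ with only the allowed poles. As a function of $\tau\in\mathbb R$ it is smooth and compactly supported. It is also even in $\tau$, since $u_S$ and $\psi$ are even. Its Taylor expansion at $\tau=0$ thus contains only powers $\tau^{2j}$, and the $\tau$ integral adds poles only at $\lambda\nu(S)-n+2j=0$. This completes the induction and proves (20).
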